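\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\lasu}{\mathfrak L}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\asu}{\mathscr A}
\newcommand{\Wb}{\overline W}
\newcommand{\Pri}{\mathcal P}
\newcommand{\Grp}{\mathcal G}
\newcommand{\Qh}{\widehat{\Q}}
\newcommand{\Uh}{\widehat U}
\newcommand{\cdgl}{\mathbf{cdgl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The realizations of a Lie algebra coincide by d\'ecalage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

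\begin{abstract}
We give a short proof of the theorem of F\'elix, Fuentes and Murillo that the Quillen realization $\langle L\rangle_Q$ of any simply connected differential graded Lie algebra is homotopy equivalent to $\langle L\rangle=\Hom_{\cdgl}(\lasu_\bullet,L)$. The proof reads a single bisimplicial set, obtained by d\'ecalage, first by rows and then by columns. It uses no differential forms, no gauge action and no formula for a comparison map. More generally, it identifies the realization of the normalized chains on any simplicial complete Lie algebra with the classifying space of its exponential group.
\end{abstract}

\section*{Introduction}

There are several ways to turn a rational differential graded Lie algebra (dgl) into a space. The oldest is Quillen's functor \cite{Q},
$$
\langle\,\cdot\,\rangle_Q\colon \mathbf{dgl}_1\longrightarrow\mathbf{sset}_1,
$$
which is defined on simply connected dgl's and is inverse, on rational homotopy categories, to his model functor $\lambda$. A second one, due to Hinich and Getzler \cite{H,Ge}, assigns to a complete dgl $L$ the simplicial set
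$$
\MC_\bullet(L)=\MC(\asu_\bullet\widehat\otimes L)
$$
of Maurer--Cartan elements with coefficients in the polynomial forms $\asu_\bullet$ on the simplices. A third, due to Buijs, F\'elix, Murillo and Tanr\'e \cite{BFMT}, is represented by a cosimplicial complete dgl $\lasu_\bullet$:
$$
\langle L\rangle=\Hom_{\cdgl}(\lasu_\bullet,L).
$$
The last two are homotopy equivalent \cite{BFMT2,RN}. The remaining comparison is the main theorem of F\'elix, Fuentes and Murillo \cite{FFM}, of which we give a new proof.

\begin{theorem}\label{intro}
Let $L$ be a simply connected dgl, not necessarily of finite type. There is a natural zigzag of weak equivalences, and hence a homotopy equivalence,
$$
\langle L\rangle\simeq\langle L\rangle_Q .
$$
\end{theorem}

In finite type this had been deduced in \cite[Corollary 11.17]{BFMT} from Majewski's solution \cite{Ma} of the Baues--Lemaire conjecture \cite{BL}. The proof in \cite{FFM} defines a map $\lambda\langle L\rangle\to L$ by recursion and then examines the differential of $\lasu_\bullet$ to check its properties. The shortest earlier proof that we know is Berglund's \cite{Be}. He uses the gauge action and a Goldman--Millson lemma to show that $\MC_\bullet(L)$ deloops the exponential group of the simplicial Lie algebra $Z_0(\asu_\bullet\otimes L)$. He then compares that Lie algebra with $L$ by integrating forms. To arrive at Theorem \ref{intro} one adds the equivalence $\MC_\bullet(L)\simeq\langle L\rangle$.

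Our proof needs none of these three steps. The space $\langle L\rangle_Q$ is the classifying space of the exponential group of a simplicial complete Lie algebra $\g$ whose normalized chains $N\g$ are quasi-isomorphic to $L$. D\'ecalage resolves $N\g$ by dgl's $P_p$ quasi-isomorphic to the ordinary Lie algebras $\g_p$. On the one hand, each $\langle P_p\rangle$ is a $K(\exp\g_p,1)$. On the other, realization preserves the resolution, because the set of $m$-simplices of $\langle L\rangle$ is just a product of homogeneous components of $L$. Apart from standard simplicial homotopy theory, we quote only the homotopy groups of $\langle L\rangle$ and Quillen's own results. Both are also used in \cite{FFM}.

D\'ecalage goes back to Illusie \cite{I} (see also \cite{St}), and studying a functor through a simplicial resolution by discrete objects is a classical device. What we believe to be new is its use for this problem. F\'elix and Tanr\'e identified $\langle L\rangle$, up to isomorphism, with a classifying space when $L$ is concentrated in degree $0$ \cite{FT1} or in degrees $0$ and $1$ \cite{FT2}. Theorem \ref{main} below is a homotopical counterpart of their results in all degrees. For a related comparison of simplicial and chain Lie algebras in the pro-algebraic setting, see Pridham \cite[\S4]{P}.

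Section \ref{prelim} collects the quoted facts, and Section \ref{proof} contains the whole proof, followed by its consequences. Section \ref{strict} is a supplement on which nothing else depends. It recovers the sharper formulation \cite[Theorem 2.1]{FFM}, in which the comparison is a single surjective quasi-isomorphism.

\section{Preliminaries}\label{prelim}

We work over $\Q$, with differentials of degree $-1$. A dgl $L$ is \emph{connected} if $L_{<0}=0$, \emph{simply connected} if $L_{\le0}=0$, and \emph{free} if its underlying graded Lie algebra is free. A \emph{complete dgl} (cdgl) carries a filtration $L=F^1\supset F^2\supset\cdots$ by differential ideals with $[F^j,F^k]\subset F^{j+k}$ and $L\cong\varprojlim L/F^k$. Morphisms of cdgl's preserve filtrations. A simply connected dgl is complete for its lower central series, and every dgl morphism from it to a cdgl preserves filtrations. A \emph{complete Lie algebra} $\g$ is a cdgl concentrated in degree $0$, and $\exp\g$ is the set $\g$ with the Baker--Campbell--Hausdorff (BCH) product.

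The cdgl $\lasu_m$ of \cite[Chapter 6]{BFMT} is the free complete graded Lie algebra on generators $a_{i_0\dots i_k}$ of degree $k-1$, where $0\le i_0<\dots<i_k\le m$. For $k\ge1$,
\begin{equation}\label{linear}
da_{i_0\dots i_k}=\sum_{j=0}^k(-1)^ja_{i_0\dots\widehat{i_j}\dots i_k}+\text{brackets}.
\end{equation}
Cofaces and codegeneracies act on these generators as they do on normalized simplicial chains. If $L$ is a connected cdgl, then $\langle L\rangle$ is a Kan complex with one vertex, and there are natural group isomorphisms \cite[Theorem 7.18]{BFMT}
\begin{equation}\label{pi}
\pi_n\langle L\rangle\cong H_{n-1}(L),\qquad n\ge1,
\end{equation}
where $H_0(L)$ has the BCH product. In particular, $\langle\,\cdot\,\rangle$ takes quasi-isomorphisms of connected cdgl's to weak equivalences.

The normalized chains on a simplicial vector space $V$ are $N_qV=\bigcap_{i=1}^q\ker d_i\subset V_q$, with differential $d_0$. One has $H_*(NV)=\pi_*V$, and a natural splitting
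\begin{equation}\label{split}
V_q=N_qV\oplus D_qV,
\end{equation}
where $D_qV$ is spanned by the degenerate elements. If $\g$ is a simplicial Lie algebra, the shuffle bracket makes $N\g$ a connected dgl \cite[Part I, \S4]{Q}. If $\g$ is a simplicial complete Lie algebra, then $N\g$ is a cdgl for the filtration $N(F^k\g)$, since $N$ is exact and commutes with limits.

Write $\mathbf{sset}_1$ for the simplicial sets with a single simplex in dimensions $0$ and $1$. Quillen's functors are
$$
\lambda X=N\Pri\Qh GX,\qquad \langle L\rangle_Q=\Wb\Grp\Uh N^*M .
$$
Here $G$ and $\Wb$ are Kan's loop group and classifying space, $\Qh$ and $\Uh$ are the completed group algebra and enveloping algebra, $\Pri$ and $\Grp$ take primitive and group-like elements, and $N^*$ is left adjoint to $N$. The dgl $M$ is a functorial free simply connected model $M\stackrel{\simeq}{\to}L$, for instance the bar--cobar resolution. Evaluating the left adjoints $N^*$ and $\Uh$ on a free model is how Quillen obtains the inverse of $\lambda$ on homotopy categories, and it is as this inverse that $\langle\,\cdot\,\rangle_Q$ is used in \cite{FFM}. We need the following facts from \cite[Appendix A and Part I, \S\S3--4]{Q}. Only the first two enter the proof of Theorem \ref{intro}.
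\begin{itemize}
\item[(Q1)] For a complete Hopf algebra $R$, the Lie algebra $\Pri R$ is complete, and the exponential series is a natural group isomorphism $\exp\Pri R\cong\Grp R$.
\item[(Q2)] For a free simply connected dgl $M$, the unit $M\to N\Pri\Uh N^*M$ is a quasi-isomorphism.
\item[(Q3)] For $X\in\mathbf{sset}_1$, the unit $GX\to\Grp\Qh GX$ induces $\pi_*(GX)\otimes\Q\cong\pi_*(\Grp\Qh GX)$.
\end{itemize}

Finally, we recall three simplicial facts. The nerve of a group $\Gamma$ is denoted by $B\Gamma$.
\begin{itemize}
\item[(S1)] A map of bisimplicial sets that is a weak equivalence on every row, or on every column, induces a weak equivalence of diagonals \cite[Chapter IV, \S1]{GJ}.
\item[(S2)] For a simplicial group $H$, the diagonal of the bisimplicial set $[p]\mapsto BH_p$ is naturally weakly equivalent to $\Wb H$ \cite{CR,St}.
\item[(S3)] Let $V$ be a simplicial object, and regard $[p+1+q]$ as the ordered set $[p]$ followed by $[q]$. This makes $([p],[q])\mapsto V_{p+1+q}$ a bisimplicial object, the \emph{total d\'ecalage} of $V$. The inclusions of $[p]$ and $[q]$ induce bisimplicial maps
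$$
V_p\longleftarrow V_{p+1+q}\longrightarrow V_q .
$$
For fixed $p$ and fixed $q$ respectively, the maps $V_{p+1+\bullet}\to V_p$ and $V_{\bullet+1+q}\to V_q$ are homotopy equivalences to constant simplicial objects. Indeed, $s_p$ is an extra degeneracy on $V_{p+1+q}$ in the first case, and $s_{p+1}$ is one in the second.
\end{itemize}

\section{The proof and its consequences}\label{proof}

We deduce Theorem \ref{intro} from the following statement, which has no connectivity or finiteness hypothesis.

\begin{theorem}\label{main}
For every simplicial complete Lie algebra $\g$ there is a natural zigzag of weak equivalences
$$
\langle N\g\rangle\simeq\Wb\exp\g .
$$
\end{theorem}

Indeed, let $M\stackrel{\simeq}{\to}L$ be the free model of $L$ and put $\g=\Pri\Uh N^*M$. By (Q2), \eqref{pi}, Theorem \ref{main} and (Q1),
$$
\langle L\rangle\stackrel{\simeq}{\longleftarrow}\langle M\rangle\stackrel{\simeq}{\longrightarrow}\langle N\g\rangle\simeq\Wb\exp\g\cong\Wb\Grp\Uh N^*M=\langle L\rangle_Q .
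$$
Both ends are Kan complexes, so they are homotopy equivalent. This is Theorem \ref{intro}.

\begin{proof}[Proof of Theorem \ref{main}]
Normalize the total d\'ecalage of $\g$ in its second variable:
$$
P_p=N(\g_{p+1+\bullet}),\qquad p\ge0 .
$$
Then $P_\bullet$ is a simplicial object in connected cdgl's, and the maps of (S3) give cdgl morphisms
$$
\g_p\stackrel{\alpha}{\longleftarrow}P_p\stackrel{\beta}{\longrightarrow}N\g
$$
that are natural in $[p]$. Consider the bisimplicial set
$$
Y_{p,m}=\langle P_p\rangle_m .
$$
We show that its diagonal is weakly equivalent to both sides.

\medskip
\emph{(i) Rows: $\diag Y\simeq\Wb\exp\g$.} Fix $p$. By (S3), $\alpha$ is a quasi-isomorphism from $P_p$ to the Lie algebra $\g_p$, placed in degree $0$. By \eqref{pi}, the row $Y_{p,\bullet}=\langle P_p\rangle$ has fundamental group $\exp\g_p$ and no higher homotopy. It has a single vertex, so sending a simplex to the classes of its consecutive edges defines a weak equivalence
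$$
Y_{p,\bullet}\stackrel{\simeq}{\longrightarrow}B\exp\g_p ,
$$
natural in $[p]$. Now apply (S1) and (S2).

\medskip
\emph{(ii) Columns: $\beta$ induces a weak equivalence $\diag Y\to\langle N\g\rangle$.} For each degree $q$, the naturality of \eqref{split} makes the map of simplicial vector spaces
\begin{equation}\label{degq}
\beta\colon(P_\bullet)_q\longrightarrow N_q\g,
\end{equation}
whose target is constant, a retract of $\g_{\bullet+1+q}\to\g_q$. So it is a weak equivalence, by (S3). Fix $m$. By Lemma \ref{coord} below, the map
$$
Y_{\bullet,m}=\langle P_\bullet\rangle_m\longrightarrow\langle N\g\rangle_m
$$
is a finite product of maps \eqref{degq}, and is therefore a weak equivalence too. Now apply (S1), viewing $\langle N\g\rangle$ as a bisimplicial set that is constant in $p$.
\end{proof}

The lemma rests on a familiar change of generators in $\lasu_m$; compare \cite[Chapter 6]{BFMT} and \cite{FT1}.

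\begin{lemma}\label{coord}
For connected cdgl's $L$, the map $\varphi\mapsto(\varphi(a_{0\tau}))_\tau$ is a natural bijection
$$
\langle L\rangle_m\cong\prod_{\emptyset\ne\tau\subset\{1,\dots,m\}}L_{|\tau|-1}.
$$
\end{lemma}

\begin{proof}
By \eqref{linear}, the linear part of $da_{0\tau}$ is $a_\tau$ plus a combination of generators whose first index is $0$. Hence the linear parts of the elements
$$
a_0,\qquad a_{0\tau},\qquad da_{0\tau}
$$
form a basis of the space of generators, and these elements freely generate $\lasu_m$ as a complete graded Lie algebra. Given any $x_\tau\in L_{|\tau|-1}$, there is thus a unique morphism of complete graded Lie algebras $\varphi\colon\lasu_m\to L$ with
$$
\varphi(a_0)=0,\qquad \varphi(a_{0\tau})=x_\tau,\qquad \varphi(da_{0\tau})=dx_\tau .
$$
It commutes with $d$ on $a_{0\tau}$ by construction, on $da_{0\tau}$ because $d^2=0$, and on $a_0$ because $L_{-2}=0$. So it is a cdgl morphism. Every cdgl morphism is of this form, since $L_{-1}=0$.
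\end{proof}

The lemma also shows that, for simply connected $L$, the realization lies in $\mathbf{sset}_1$ and is the same for all complete filtrations of $L$. We record two consequences of the theorem, both observed in \cite{FFM}.

\begin{corollary}\label{inverse}
For $X\in\mathbf{sset}_1$, the space $\langle\lambda X\rangle$ has the homotopy type of the rationalization $X_\Q$. For simply connected $L$, the dgl's $\lambda\langle L\rangle$ and $L$ are quasi-isomorphic.
\end{corollary}

\begin{proof}
Theorem \ref{main} for $\g=\Pri\Qh GX$, with (Q1) and (Q3), gives $\langle\lambda X\rangle\simeq\Wb\Grp\Qh GX\simeq X_\Q$. Theorem \ref{intro} and Quillen's equivalence give $\lambda\langle L\rangle\simeq\lambda\langle L\rangle_Q\simeq L$.
\end{proof}

\begin{corollary}[Baues--Lemaire conjecture]
If $X\in\mathbf{sset}_1$ has finite rational type and minimal Quillen model $L$, then the cochain algebra $\mathscr C^*(L)$ is a Sullivan model of $X$.
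\end{corollary}

\begin{proof}
The algebra $\mathscr C^*(L)$ is a simply connected Sullivan algebra of finite type, so it is a model of its own Sullivan realization \cite[\S17]{FHT}. That realization is $\MC_\bullet(L)$, and $\MC_\bullet(L)\simeq\langle L\rangle\simeq\langle\lambda X\rangle\simeq X_\Q$ by \cite{BFMT2,RN} and Corollary \ref{inverse}.
\end{proof}

\begin{remark}
The proof uses the functor $\langle\,\cdot\,\rangle$ only through \eqref{pi} and Lemma \ref{coord}. Consider any functor from connected cdgl's to simplicial sets with one vertex. If it has natural isomorphisms \eqref{pi}, and each of its sets of simplices is naturally a finite product of homogeneous components of $L$, then the same proof shows that it agrees up to weak equivalence with Quillen's functor on simply connected dgl's.
\end{remark}

\section{Making the comparison strict}\label{strict}

Corollary \ref{inverse} connects $\lambda\langle L\rangle$ to $L$ by a zigzag. For completeness, we replace the zigzag by one surjective map, as in \cite[Theorem 2.1]{FFM}. The map depends on choices.

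For this purpose only, we borrow Berglund's integration map. Let $L$ be simply connected, and let $\h_n$ be the Lie algebra of cycles of degree $0$ in $\asu_n\otimes L$, where $k$-forms have degree $-k$. Its elements involve only forms of positive degree, so $\h_n$ is nilpotent, and $\h$ is a simplicial complete Lie algebra with $\h_0=0$. Define $I\colon N_n\h\to L_n$ by discarding the forms of degree less than $n$ and sending $\omega\otimes x\in\asu_n^n\otimes L_n$ to $(-1)^{\binom n2}\bigl(\int_{\Delta^n}\omega\bigr)x$. Then $I\colon N\h\to L$ is a quasi-isomorphism of dgl's \cite[Theorem 7.1]{Be}. It is surjective: for $x\in L_n$, the element $d(t_1\,dt_2\cdots dt_n\otimes x)$ lies in $N_n\h$ and is sent to $\pm x/n!$.

\begin{theorem}
Every simply connected dgl $L$ admits a surjective quasi-isomorphism of dgl's $\Phi\colon\lambda\langle L\rangle\to L$.
\end{theorem}

\begin{proof}
Put $X=\langle L\rangle$.

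\medskip
\emph{(i) A quasi-isomorphism.} By Theorem \ref{main}, $X\simeq\langle N\h\rangle\simeq\Wb\exp\h$. The last space is a Kan complex, so there is a weak equivalence $f\colon X\to\Wb\exp\h$. Its adjoint $f^\flat\colon GX\to\exp\h$ is then a weak equivalence as well. For a free group $F$, the complete Lie algebra $\Pri\Qh F$ is free on the logarithms of the generators \cite[Appendix A]{Q}. Hence $f^\flat$ factors as
$$
GX\stackrel{\log}{\longrightarrow}\Pri\Qh GX\stackrel{\hat f}{\longrightarrow}\h
$$
for a unique morphism $\hat f$ of simplicial complete Lie algebras. The homotopy groups of $X$ are rational by \eqref{pi}, so $\log$ is a weak equivalence by (Q1) and (Q3). Therefore so is $\hat f$, and
$$
\Phi=I\circ N\hat f\colon\lambda X\longrightarrow L
$$
is a quasi-isomorphism of dgl's.

\medskip
\emph{(ii) A choice of $f$ for which $\Phi$ is surjective.} Let $S$ be a homogeneous basis of a graded complement of the cycles in $L$. Take $x\in S$, of degree $n$, and note that $n\ge2$. Let $\varphi_x\in X_{n+1}$ be the simplex whose coordinates in Lemma \ref{coord} all vanish except for $\varphi_x(a_{0\dots n+1})=x$. For $i\ge1$ the face $d_i\varphi_x$ has zero coordinates, so it is the base point. Thus $\varphi_x$ kills every generator other than $a_{0\dots n+1}$ and $a_{1\dots n+1}$. Brackets of these two have degree greater than $n-1$, so \eqref{linear} gives $\varphi_x(a_{1\dots n+1})=dx$.

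The simplices $\varphi_x$ and $d_0\varphi_x$ therefore take the values $x$ and $dx$ on their top generators, whereas degenerate simplices take the value $0$. As $x$ runs through $S$, they are consequently nondegenerate and pairwise distinct. So they span a contractible subcomplex
$$
K\cong\bigvee_{x\in S}\Delta^{|x|+1}/\Lambda_0^{|x|+1}\subset X .
$$

Choose $\xi_x\in N_{|x|}\h$ with $I(\xi_x)=x$. The faces of the loop group are given on generators by $\bar d_0y=(d_0y)^{-1}d_1y$ and $\bar d_iy=d_{i+1}y$ for $i\ge1$. Hence $\bar d_i\varphi_x=1$ for $i\ge1$, and $GK$ is free in each dimension on the $\varphi_x$, the $\bar d_0\varphi_x$ and their degeneracies. It follows that $\varphi_x\mapsto\xi_x$ defines a homomorphism $GK\to\exp\h$, adjoint to a map $g\colon K\to\Wb\exp\h$. Since $K$ is contractible and the target is a connected Kan complex, $g$ is homotopic to $f|_K$. By homotopy extension we may choose $f$ in (i) with $f|_K=g$.

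Then $\log\varphi_x\in\lambda X$ and $\Phi(\log\varphi_x)=I(\xi_x)=x$. The image of $\Phi$ thus contains a complement of the cycles, and hence all boundaries. As $\Phi$ is surjective in homology, the image also contains all cycles. So it is the whole of $L$.
\end{proof}

\end{document}
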